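\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\Per{\operatorname{Per}}
\newcommand\dist{\operatorname{dist}}
\newcommand\loc{\mathrm{loc}}
\newcommand\HS{\mathrm{HS}}
\newcommand\calH{\mathcal{H}}
\newcommand\calB{\mathcal{B}}
\newcommand\calF{\mathcal{F}}
\newcommand\calG{\mathcal{G}}
\newcommand\calK{\mathcal{K}}
\newcommand\calW{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE Derivation of the Wulff problem from the\\[1mm]
entanglement entropy of a free Fermi gas}\\[5mm]
Claude. Autonomous unpublished manuscript\\[5mm]
\begin{minipage}[c]{0.8\textwidth}
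We determine to leading order the least entanglement entropy that a region of given large volume can have in the ground state of a free Fermi gas, in any dimension $d\ge2$. All measurable regions compete. Optimal regions converge to a Wulff shape, which for a convex Fermi sea is a dilate of its projection body. Both facts follow from the $\Gamma$-convergence of the von Neumann and R\'enyi entropies to an anisotropic perimeter. The proof decomposes the trace into length scales and shows that on most of them the region is locally close to a half-space.
\end{minipage}
\end{center}

\section{Introduction}

The entanglement between a region and its complement is a basic characteristic of a many-body ground state. For the free Fermi gas it obeys an area law with a logarithmic correction \cite{Wolf,GK}. If the region is dilated by a factor $L$, the entropy grows as $L^{d-1}\ln L$, and the coefficient is an anisotropic perimeter determined by the Fermi surface. Gioev and Klich \cite{GK} obtained this coefficient from a conjecture of Widom \cite{Widom}, which extends a one-dimensional theorem of Landau and Widom \cite{LW}. The conjecture was proved by Sobolev \cite{So13}, and the formula for the entropies by Leschke, Sobolev and Spitzer \cite{LSS}.

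Recent work has weakened the regularity assumptions. Fournais, Larsen, Seiringer and Solovej proved the formula for polynomial test functions and sets of finite perimeter (see the account in \cite{KL}). Singular test functions and sharp eigenvalue bounds for rough sets are treated in \cite{KL,Az}, and external potentials in \cite{DL,MZ}. These asymptotic formulas all concern one fixed shape.

An area law comes with an isoperimetric problem: \emph{which region of given volume is least entangled with its complement?} Extremal shapes for entanglement have been studied in conformal field theory \cite{AGS,BCLM}. For the Fermi gas, the formula for a fixed shape bounds the least entropy from above, but not from below. A competitor may have structure at every length between the Fermi wavelength and its diameter, and all these lengths contribute to the logarithm. In other problems with this scaling, such microstructure does lower the energy \cite{CGM11}. The usual lower bound for the entropy, in terms of the variance of the particle number \cite{Wolf,GK}, loses a factor $12\ln2/\pi^2\approx0.84$. To our knowledge, neither the leading constant nor the optimal shape was known for any $d\ge2$, even for a spherical Fermi surface.

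We solve this problem at leading order, with no restriction on the competitors. The central idea is taken from the work of Conti, Garroni and M\"uller on phase-field models of dislocations \cite{CGM11,CGM20}. They split a critical nonlocal energy into length scales and replace the phase field by one of bounded variation. They then observe that successive mollifications can reduce the total variation substantially only on a few scales. On the other scales the field is almost one-dimensional. Lemma \ref{lemBV} and Lemma \ref{lemgood} below are adaptations of these steps.

Their energy is an integral against a positive kernel, so the scales contribute additively and each of them can be discarded. The entropy is instead a nonlinear function of a product of two projections, and two further ingredients are needed. The first is an exact decomposition of the trace into terms that are local in phase space (Lemma \ref{lemscales}). The second is a proof that removing the finest structures of a region cannot increase the entropy to leading order (Proposition \ref{propremove}).

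The setting is as follows. Let $d\ge2$, $\hat u(q):=\int e^{-2\pi i q\cdot x}u(x)dx$ and $D:=(2\pi i)^{-1}\nabla$. The Fermi sea is a set $\Sigma\subset\R^d$ with
\begin{equation}\label{eqSigma}
0<|\Sigma|<\infty,\qquad \Per(\Sigma)<\infty .
\end{equation}
We write $m$ for the inner normal on its reduced boundary $\partial^*\Sigma$. For a measurable set $E\subset\R^d$ let $P_E$ be multiplication by $1_E$. For $\eps\in(0,1/2)$ and $|E|<\infty$ we set
\[
Q:=1_\Sigma(\eps D),\qquad T_\eps(E):=P_EQP_E .
\]
This is a trace class operator on $L^2(\R^d)$ with spectrum in $[0,1]$. The energy of $E$ is
\begin{equation}\label{eqFeps}
F_\eps[E]:=\frac1{\kappa_\eps}\tr f(T_\eps(E)),\qquad
\kappa_\eps:=\frac{\eps^{1-d}\ell_\eps}{4\pi^2},\qquad \ell_\eps:=\ln\frac1\eps .
\end{equation}
Here $f\in C([0,1])$ obeys, for some $c>0$ and $\gamma\in(0,1]$,
\begin{equation}\label{eqf}
\frac1c\,t(1-t)\le f(t)\le c\,\bigl(t(1-t)\bigr)^\gamma .
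\end{equation}
The choice $f(t)=t(1-t)$ gives the variance of the particle number,
\[
V_\eps[E]:=\tr\bigl(T_\eps(E)-T_\eps(E)^2\bigr).
\]
The von Neumann entropy corresponds to $f_1(t):=-t\ln t-(1-t)\ln(1-t)$, and the R\'enyi entropies to $f_\alpha(t):=(1-\alpha)^{-1}\ln(t^\alpha+(1-t)^\alpha)$. For every $\alpha>0$ these functions satisfy \eqref{eqf}, with $\gamma=1$ if $\alpha>1$.

The limit involves the constant and the surface tension
\[
I(f):=\int_0^1\frac{f(t)}{t(1-t)}dt,\qquad
\psi(z):=\int_{\partial^*\Sigma}|z\cdot m|\,d\calH^{d-1}.
\]
One has $I(f_\alpha)=\pi^2(1+\alpha)/(6\alpha)$, see \cite{LSS}. The function $\psi$ is a norm, since $\Sigma$ is not invariant under any translation. We define
\[
\calW[E]:=\int_{\partial^*E}\psi(n_E)\,d\calH^{d-1}
\]
if $E$ has finite perimeter, with $n_E$ its normal, and $\calW[E]:=\infty$ otherwise.

\begin{theorem}\label{theo1}
Let $d\ge2$ and assume \eqref{eqSigma} and \eqref{eqf}. If $\gamma<1$, assume also that $\Sigma$ is a bounded open set with Lipschitz boundary. On the class of all measurable sets of finite measure, and with respect to local convergence in measure,
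\[
\Gamma\hbox{-}\lim_{\eps\to0}F_\eps=F_0,\qquad F_0[E]:=I(f)\,\calW[E].
\]
The functionals are equicoercive: if $\eps_i\to0$ and $\sup_iF_{\eps_i}[E_i]<\infty$, then a subsequence of $E_i$ converges locally in measure to a set of finite measure and finite perimeter.
\end{theorem}

The Wulff shape of $\psi$ is $Z:=\{x: x\cdot z\le\psi(z)\text{ for all }z\in\R^d\}$. We put $Z_1:=|Z|^{-1/d}Z$ and $w:=\calW[Z_1]=d|Z|^{1/d}$.

\begin{theorem}\label{theo2}
Under the assumptions of Theorem \ref{theo1},
\begin{equation}\label{eqinf}
\lim_{\eps\to0}\ \inf\{F_\eps[E]: E\subset\R^d\text{ measurable},\ |E|=1\}=I(f)\,w .
\end{equation}
If $|E_\eps|=1$ and $F_\eps[E_\eps]\to I(f)w$, then $\inf_{x}|E_\eps\triangle(x+Z_1)|\to0$. Moreover, for $0<t_1<t_2<1$ the eigenvalues $\lambda_j$ of $T_\eps(E_\eps)$ satisfy
\begin{equation}\label{eqcount}
\lim_{\eps\to0}\frac{\#\{j: t_1<\lambda_j<t_2\}}{\kappa_\eps}=w\int_{t_1}^{t_2}\frac{dt}{t(1-t)} .
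\end{equation}
\end{theorem}

The main step is a form of Widom's formula that is uniform in the region. The trace is compared with the variance and not with $\calW[E]$, because different scales may see different perimeters.

\begin{theorem}\label{theo3}
Let $d\ge2$ and assume \eqref{eqSigma}. Let $f(t)=t(1-t)g(t)$ with $g\in C([0,1];\R)$. Then for every $M>0$
\[
\lim_{\eps\to0}\ \sup\Bigl\{\frac{|\tr f(T_\eps(E))-I(f)V_\eps[E]|}{\kappa_\eps}:\ |E|<\infty,\ \Per(E)\le M\Bigr\}=0 .
\]
\end{theorem}

Equicoercivity is Proposition \ref{propcpt} in Section \ref{seccpt}, and Theorem \ref{theo3} is proved in Section \ref{secscales}. The upper bound is Proposition \ref{propupper} in Section \ref{secupper}. The lower bound and Theorem \ref{theo2} follow from Proposition \ref{proplower} in Section \ref{seclower}.

\medskip

We end the Introduction by returning to physical units. The operator $T_\eps(E)$ is unitarily equivalent to $P_A1_\Sigma(D)P_A$ with $A=E/\eps$, which is the one-particle density matrix of the ground state restricted to $A$. The entanglement entropy of $A$ is $S(A):=\tr f_1(P_A1_\Sigma(D)P_A)$. For a bounded Lipschitz Fermi sea, \eqref{eqinf} states that
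\[
\inf_{|A|=v}S(A)=\Bigl(\frac1{12}+o(1)\Bigr)|Z|^{1/d}\,v^{\frac{d-1}d}\ln v\qquad\text{as }v\to\infty .
\]
If $\Sigma$ is convex, $Z$ is twice its projection body. Thus the optimal shape is a ball if $\Sigma$ is a ball, and a cube if $\Sigma$ is a cube. For a centrally symmetric convex $\Sigma$ in the plane, it is the Fermi sea rotated by a right angle.

\begin{remark}
The results concern the leading order. We obtain no rate of convergence, and we do not discuss exact minimizers at fixed $\eps$.
\end{remark}

\section{Limits for a fixed region}\label{secfixed}

We use three results from the literature. The first one serves only to identify a constant.

\begin{theorem}[\cite{LW}]\label{theoLW}
Let $d=1$, $E=\Sigma=(0,1)$, and let $f$ be a polynomial with $f(0)=f(1)=0$. Then $\tr f(T_\eps(E))=\pi^{-2}I(f)\ell_\eps+o(\ell_\eps)$.
\end{theorem}

\begin{theorem}[{\cite[Sect.~4]{So14}}]\label{theoSob}
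Let $E$ and $\Sigma$ be bounded open sets with Lipschitz boundary and let $p\in(0,1]$. Then $\tr\bigl(T_\eps(E)-T_\eps(E)^2\bigr)^{p/2}\le C(E,\Sigma,p)\,\kappa_\eps$.
\end{theorem}

\begin{theorem}[\cite{FMP}]\label{theoFMP}
For $0<|E|<\infty$ let $\mathcal A(E):=|E|^{-1}\inf_x|E\triangle(x+|E|^{1/d}Z_1)|$. There is $c_d>0$ such that $\calW[E]\ge w|E|^{(d-1)/d}(1+c_d\mathcal A(E)^2)$.
\end{theorem}

For standard facts on sets of finite perimeter we refer to \cite{Maggi}. In particular, a set of finite measure obeys $|E|\le C\Per(E)^{d/(d-1)}$, and $\calW$ is lower semicontinuous under local convergence in measure. We fix a radial $\varphi\in C_c^\infty(B_1;[0,\infty))$ with integral one and write $\varphi_r:=r^{-d}\varphi(\cdot/r)$. Unless stated otherwise, constants depend only on $d$, $\Sigma$ and the mollifiers.

For $|E|<\infty$ let
\[
\omega_E(z):=\|1_E(\cdot+z)-1_E\|_{L^1},\qquad
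\bar\omega_E(r):=\frac1{|B_r|}\int_{B_r}\omega_E(z)\,dz .
\]
Then $\omega_E(z)\le|z\cdot\nabla1_E|(\R^d)\le|z|\Per(E)$. By Plancherel's theorem, $\omega_E(z)=\int|\hat1_E(q)|^2|e^{2\pi iq\cdot z}-1|^2dq$, so that
\begin{equation}\label{eqomegabar}
\frac1C\,\bar\omega_E(r)\le\int|\hat1_E(q)|^2\min\{r|q|,1\}^2dq\le C\bar\omega_E(r)\le Cr\Per(E).
\end{equation}
Mollification does not increase the $L^1$ norm of a difference. Hence Taylor's formula gives, for $|e|=1$ and $t,\delta>0$,
\begin{equation}\label{eqTaylor}
\frac{\omega_E(te)}t\ge\|e\cdot\nabla(1_E*\varphi_\delta)\|_{L^1}-C\frac t{\delta^2}|E| .
\end{equation}
For $E=\Sigma$ the norm on the right tends to $\psi(e)$ as $\delta\to0$, uniformly in $e$. Further, $\omega_\Sigma$ is continuous, positive away from the origin, and tends to $2|\Sigma|$ at infinity. Therefore
\begin{equation}\label{eqomegaSigma}
\omega_\Sigma\le\psi,\qquad\lim_{z\to0}\frac{\omega_\Sigma(z)}{\psi(z)}=1,\qquad
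\frac1C\le\frac{\omega_\Sigma(z)}{\min\{|z|,1\}}\le C .
\end{equation}

Let $\beta\in L^2\cap L^\infty$ and $\mu\in L^\infty$. Computing the kernel in Fourier variables, one finds for the Hilbert--Schmidt norm
\begin{equation}\label{eqHS}
\|\mu(\eps D)[P_E,\beta(\eps D)]\|_\HS^2=\eps^{-d}\!\int|\hat1_E(q)|^2\!\int|\mu(\xi)|^2|\beta(\xi)-\beta(\xi-\eps q)|^2d\xi\,dq .
\end{equation}
With $Y:=P_EQ(1-P_E)$ we have $T_\eps(E)-T_\eps(E)^2=YY^*$ and $[P_E,Q]=Y-Y^*$. This gives the well-known formula (see for example \cite{Gioev})
\begin{equation}\label{eqV}
V_\eps[E]=\|Y\|_\HS^2=\frac12\|[P_E,Q]\|_\HS^2=\frac{\eps^{-d}}2\int|\hat1_E(q)|^2\omega_\Sigma(\eps q)\,dq .
\end{equation}
The variance is thus a truncated $H^{1/2}$ energy, similar to those in \cite{ABS,SV}, and it can be estimated directly.

\begin{lemma}\label{lemV}
For every set $E$ of finite measure,
\begin{align}
\int_\eps^\infty\bar\omega_E(r)\frac{dr}{r^2}&\le C\eps^{d-1}V_\eps[E],\label{eqV1}\\
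V_\eps[E]&\le\kappa_\eps\calW[E]+C\eps^{1-d}(\Per(E)+|E|).\label{eqV2}
\end{align}
For every $\eta\in(0,1)$ there is $\tau\in(0,1)$, independent of $E$ and $\eps$, such that
\begin{equation}\label{eqV3}
V_\eps[E]\ge(1-\eta)\frac{\eps^{1-d}}{4\pi^2}\int_{\partial^*\Sigma}\int_{\eps/\tau}^\infty\omega_E(tm)\frac{dt}{t^2}\,d\calH^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\int_\eps^\infty\min\{r|q|,1\}^2r^{-2}dr\le2\min\{|q|,1/\eps\}$. Together with \eqref{eqomegabar}, \eqref{eqomegaSigma} and \eqref{eqV} this proves \eqref{eqV1}.

For the other two bounds let
\[
U(t_0,q):=\frac1{2\pi^2}\int_{\partial^*\Sigma}\int_{t_0}^\infty|e^{2\pi itq\cdot m}-1|^2\frac{dt}{t^2}\,d\calH^{d-1},
\]
and recall that $\int_0^\infty|e^{2\pi it\sigma}-1|^2t^{-2}dt=2\pi^2|\sigma|$. It follows that $\psi(q)\le U(\eps,q)+C\eps|q|^2$. Since $\omega_\Sigma\le\min\{\psi,2|\Sigma|\}$, we obtain
\[
\omega_\Sigma(\eps q)\le\eps U(\eps,q)+C\min\{\eps|q|,1\}^2 .
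\]
By \eqref{eqV} and \eqref{eqomegabar},
\[
V_\eps[E]\le\frac{\eps^{1-d}}{4\pi^2}\int_{\partial^*\Sigma}\int_\eps^\infty\omega_E(tm)\frac{dt}{t^2}\,d\calH^{d-1}+C\eps^{1-d}\Per(E).
\]
Using $\omega_E(tm)\le t|m\cdot\nabla1_E|(\R^d)$ for $t<1$ and $\omega_E\le2|E|$ for $t>1$ gives \eqref{eqV2}.

Finally, by \eqref{eqomegaSigma} there is $\tau\in(0,1)$ such that for all $q$
\[
\omega_\Sigma(\eps q)\ge(1-\eta)\int_{\partial^*\Sigma}\min\{\eps|q\cdot m|,\tau\}\,d\calH^{d-1}\ge(1-\eta)\,\eps\,U(\eps/\tau,q).
\]
Inserting this in \eqref{eqV} proves \eqref{eqV3}.
\end{proof}

\section{Compactness}\label{seccpt}

Sets with bounded energy need not have finite perimeter. They are, however, very close to sets of bounded perimeter.

\begin{proposition}[Compactness]\label{propcpt}
Let $\eps_i\to0$ and let $E_i$ be sets of finite measure with $V_{\eps_i}[E_i]\le M\kappa_{\eps_i}$. Then a subsequence converges locally in measure to a set of finite measure and finite perimeter.
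\end{proposition}

By \eqref{eqf}, a bound on $F_\eps$ implies such a bound on the variance. The proposition rests on the next lemma, which is modelled on \cite[Prop.~4.1]{CGM11}. Its last estimate is needed only for the lower bound.

\begin{lemma}\label{lemBV}
Let $M>0$, $J\ge1$ an integer, $|E|<\infty$ and $V_\eps[E]\le M\kappa_\eps$. Then there are $r\in(\eps^{1-2^{-J-1}},\eps^{1/2})$ and a set $E'$ of finite measure such that
\begin{equation}\label{eqBV}
\Per(E')+\frac{|E\triangle E'|}r\le C2^JM,\qquad
\Per(E')\ln\frac r\eps\le\frac{CM}J\ell_\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta_j:=2^{-j-1}$ for $j=1,\dots,J$. The intervals $(\eps^{1-\delta_j},\eps^{1-2\delta_j})$ are disjoint and have measure $\delta_j\ell_\eps$ with respect to $dr/r$. By \eqref{eqV1}, one of them contributes at most $CM\ell_\eps/J$ to $\int\bar\omega_E(r)r^{-2}dr$. It therefore contains a point $r$ with
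\[
\frac{\bar\omega_E(r)}r\le\frac{CM}{J\delta_j},\qquad\ln\frac r\eps\le2\delta_j\ell_\eps .
\]
The function $u:=1_E*\varphi_r$ obeys $\|u-1_E\|_{L^1}+r\|\nabla u\|_{L^1}\le C\bar\omega_E(r)$. By the coarea formula there is $t\in(1/3,2/3)$ such that $E':=\{u>t\}$ has perimeter at most $3\|\nabla u\|_{L^1}$. Moreover $|E\triangle E'|\le3\|u-1_E\|_{L^1}$, and \eqref{eqBV} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcpt}]
We apply Lemma \ref{lemBV} with $J=1$. The sets $E_i'$ have bounded perimeter, hence bounded measure, and $|E_i\triangle E_i'|\to0$. Compactness in $BV_\loc$ gives the assertion.
\end{proof}

\section{Averaging over scales}\label{secscales}

In this section we prove Theorem \ref{theo3}. We mollify the Fermi sea on a scale $s$ and differentiate the trace with respect to $s$. The derivative sees $\Sigma$ on the scale $s$ and $E$ on the dual scale $r=\eps/s$. It can be computed when both sets are half-spaces, and this is approximately the case on most scales.

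Until the last step, $f$ is a real polynomial with $f(0)=f(1)=0$. We set $R:=\deg f+1$, and constants may depend on $f$. Lemma \ref{lemlocal} and Lemma \ref{lemscales} also hold for $d=1$.

Let $\calB$ be the set of continuous functions $\beta:\R^d\to[0,1]$ whose inverse Fourier transform is supported in $\overline B_1$. For $\beta\in\calB$, the operator $\beta(D)$ is a contraction on $L^2$ and a convolution with a distribution supported in $\overline B_1$. It therefore acts on $L^2_\loc$, propagates supports by at most one, and obeys $\beta(D)1=\beta(0)$. For any measurable $A\subset\R^d$ we define
\[
e_{A,\beta}:=\operatorname{Re}\bigl[f'(P_A\beta(D)P_A)1_A\bigr]-f'(\beta(0))1_A,\qquad
\calF(A,\beta):=\int\varphi\,e_{A,\beta}\,dx .
\]
If $|A|<\infty$, then by self-adjointness and Fubini's theorem
\begin{equation}\label{eqG}
\calG(A,\beta):=\langle1_A,f'(P_A\beta(D)P_A)1_A\rangle-f'(\beta(0))|A|=\int\calF(A-y,\beta)\,dy .
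\end{equation}

\begin{lemma}\label{lemlocal}
Let $\beta\in\calB$. Then $\calF(A,\beta)$ depends on $A$ only through $A\cap B_R$, and
\begin{equation}\label{eqFbound}
|\calF(A,\beta)|\le C\min\{|A\cap B_R|,|B_R\setminus A|\}.
\end{equation}
If $1_{A_j}\to1_A$ in $L^1(B_R)$ and $\beta_j\in\calB$ converge pointwise to $\beta$, then $\calF(A_j,\beta_j)\to\calF(A,\beta)$. If $|A|<\infty$, then $|\calG(A,\beta)|\le C\min\{|A|,\Per(A)\}$.
\end{lemma}

\begin{proof}
The first assertion follows from finite propagation. The quantity $\calF$ is a linear combination of the real parts of
\begin{equation}\label{eqterm}
\langle\varphi,(P_A\beta(D))^k1_A\rangle-\beta(0)^k\langle\varphi,1_A\rangle,\qquad1\le k<\deg f .
\end{equation}
If we replace $A$ by $A\cap B_R$, both terms are bounded by $\|\varphi\|_{L^\infty}|A\cap B_R|$. After the same replacement, $P_{A_j}$ and $\beta_j(D)$ converge strongly in $L^2$, which proves continuity.

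For the second bound in \eqref{eqFbound} we replace $1_A$ by $1-a$, with $a:=1_{B_R\setminus A}$, and expand \eqref{eqterm}. The terms without $a$ cancel. In any other term, the operators to the right of the last $a$ produce a power of $\beta(0)$, and those to the left of the first $a$ can be moved onto $\varphi$. Up to a factor of modulus at most one, the term is then
\[
\langle\beta(D)^j\varphi,a\rangle\qquad\text{or}\qquad\langle\beta(D)^j\varphi,a\,Xa\rangle,
\]
where $X$ is a contraction on $L^2$. Since $\|\beta(D)^j\varphi\|_{L^\infty}\le\|\hat\varphi\|_{L^1}$, both are bounded by $C\|a\|_{L^2}^2$. This proves \eqref{eqFbound}.

By the relative isoperimetric inequality, the right-hand side of \eqref{eqFbound} is at most $C\Per(A;B_R)$. Integrating over translations gives the bound on $\calG$.
\end{proof}

We fix a radial Schwartz function $\rho\ge0$ with integral one and with $\hat\rho$ supported in $\overline B_1$. For any measurable $S\subset\R^d$, all translates of $1_S*\rho$ belong to $\calB$. For a unit vector $m$ we set
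\[
\calK_{S,m}(A):=\int(\zeta\cdot m)\,\rho(\zeta)\,\calF\bigl(A,(1_S*\rho)(\zeta+\cdot)\bigr)\,d\zeta .
\]
This functional also satisfies \eqref{eqFbound}.

\begin{lemma}\label{lemscales}
Let $E$ have finite measure and finite perimeter. For $s>0$ and $r:=\eps/s$ let
\begin{equation}\label{eqPsi}
\Psi(s):=r^{d-1}\int_{\partial^*\Sigma}\int_{\R^d}\calK_{(\Sigma-\xi)/s,\,m(\xi)}(E/r-y)\,dy\,d\calH^{d-1}(\xi).
\end{equation}
Then $|\Psi(s)|\le C\Per(E)$ and
\begin{equation}\label{eqscales}
\Bigl|\eps^{d-1}\tr f(T_\eps(E))-\int_\eps^1\Psi(s)\frac{ds}s\Bigr|\le C(\Per(E)+|E|).
\end{equation}
\end{lemma}

\begin{proof}
Let $P:=P_E$, $b_s:=1_\Sigma*s^{-d}\rho(\cdot/s)$ and
\[
\Phi(s):=\tr f(Pb_s(\eps D)P)-\eps^{-d}|E|\int f(b_s)\,d\xi .
\]
For $b\in L^1\cap L^\infty$ we have, as an integral in the trace norm,
\begin{equation}\label{eqrankone}
Pb(\eps D)P=\eps^{-d}\int b(\xi)\,\langle u_\xi,\cdot\rangle\,u_\xi\,d\xi,\qquad u_\xi(x):=1_E(x)e^{2\pi i\xi\cdot x/\eps}.
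\end{equation}
The map $s\mapsto b_s\in L^1$ is $C^1$ on $(0,\infty)$ and tends to $1_\Sigma$ as $s\to0$. Hence $\Phi$ is $C^1$ and $\Phi(0+)=\tr f(T_\eps(E))$. The linear part of $f$ does not contribute to $\Phi$. Since $\|b_s\|_{L^1}=|\Sigma|$ and $\|b_s\|_{L^\infty}\to0$, we have $\Phi(s)\to0$ as $s\to\infty$.

Let $\dot b_s:=-s\partial_sb_s$. We differentiate $\Phi$, apply \eqref{eqrankone} to $\dot b_s$, and conjugate with $e^{2\pi i\xi\cdot x/\eps}$, which turns $b_s(\eps D)$ into $b_s(\xi+\eps D)$. After the change of variables $x=ry$ this gives
\begin{equation}\label{eqPhiprime}
-s\Phi'(s)=\eps^{-d}r^d\int\dot b_s(\xi)\,\calG\bigl(E/r,b_s(\xi+s\,\cdot)\bigr)\,d\xi .
\end{equation}
The function $\dot b_s$ is the convolution of $1_\Sigma$ with $s^{-d}(\operatorname{div}(\zeta\rho))(\cdot/s)$. By the Gauss--Green formula,
\[
\dot b_s(\xi')=s^{1-d}\int_{\partial^*\Sigma}\frac{(\xi'-\xi)\cdot m(\xi)}s\,\rho\Bigl(\frac{\xi'-\xi}s\Bigr)\,d\calH^{d-1}(\xi).
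\]
We insert this in \eqref{eqPhiprime}, substitute $\xi'=\xi+s\zeta$ and use \eqref{eqG}. The result is $-s\Phi'(s)=\eps^{1-d}\Psi(s)$, and therefore
\[
\eps^{d-1}\tr f(T_\eps(E))=\int_0^\infty\Psi(s)\frac{ds}s .
\]
The two expressions for $\dot b_s$ show that $\|\dot b_s\|_{L^1}\le C\min\{s,1\}$. By \eqref{eqPhiprime} and Lemma \ref{lemlocal},
\[
|\Psi(s)|\le\frac C\eps\min\{s,1\}\min\Bigl\{|E|,\frac\eps s\Per(E)\Bigr\}.
\]
Hence $|\Psi|\le C\Per(E)$. The range $s<\eps$ contributes at most $C|E|$ to the integral, and the range $s>1$ at most $C\Per(E)$.
\end{proof}

For a unit vector $n$ and $t\in\R$ we write $H_{n,t}:=\{x:x\cdot n>t\}$ and $H_n:=H_{n,0}$.

\begin{lemma}\label{lemhalf}
For all unit vectors $n$ and $m$,
\[
\int_\R\calK_{H_m,m}(H_{n,t})\,dt=\frac{I(f)}{4\pi^2}\,|n\cdot m| .
\]
\end{lemma}

\begin{proof}
In dimension one let $\Lambda(\beta):=\int_\R e_{(0,\infty),\beta}\,dx$ for $\beta\in\calB$. The integrand is supported in $[0,R]$, and $\Lambda(\beta)=\int_{-R}^R\calF((t,\infty),\beta)\,dt$. By Lemma \ref{lemlocal}, $\Lambda$ is bounded and continuous under pointwise convergence. Complex conjugation turns $\beta(D)$ into $\beta(-D)$ and does not change the real part. Together with a dilation this shows that
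\begin{equation}\label{eqLambda}
\Lambda(\beta(\lambda\,\cdot))=|\lambda|\Lambda(\beta)\qquad\text{for }\lambda\in[-1,1],
\end{equation}
the case $\lambda=0$ being trivial. A reflection then gives $\calG((0,L),\beta)=2\Lambda(\beta)$ for $L\ge2R$.

Let $\tilde\rho$ be the one-dimensional marginal of $\rho$ and let $\theta(\tau):=\int_{-\infty}^\tau\tilde\rho$. Then $(1_{H_m}*\rho)(\zeta)=\theta(\zeta\cdot m)$. On functions of the single variable $x\cdot n$, the operator $\theta(\tau+m\cdot D)$ acts as the one-dimensional operator $\theta(\tau+(n\cdot m)D)$. By \eqref{eqLambda},
\[
\int_\R\calK_{H_m,m}(H_{n,t})\,dt=a\,|n\cdot m|,\qquad
a:=\int_\R\tau\tilde\rho(\tau)\,\Lambda(\theta(\tau+\cdot))\,d\tau .
\]

To compute $a$ we apply Lemma \ref{lemscales} with $d=1$, $E=\Sigma=(0,1)$ and the mollifier $\tilde\rho$. For $s\ge2R\eps$ we have
\[
\Psi(s)=2\sum_{\xi\in\{0,1\}}\int_\R\zeta\,m(\xi)\,\tilde\rho(\zeta)\,\Lambda\bigl((1_{(\Sigma-\xi)/s}*\tilde\rho)(\zeta+\cdot)\bigr)\,d\zeta .
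\]
The right-hand side does not depend on $\eps$ and tends to $4a$ as $s\to0$. By \eqref{eqscales}, $\tr f(T_\eps(E))/\ell_\eps\to4a$. Theorem \ref{theoLW} gives $4a=I(f)/\pi^2$.
\end{proof}

We next show that the deviation from the half-space value is controlled by the loss of total variation under mollification, in the spirit of \cite[Sect.~6]{CGM20}. Let $G_t$ be the centered Gaussian density on $\R^d$ with covariance $t^2\,\mathrm{Id}$, and let
\[
v_A(t):=\|\nabla(1_A*G_t)\|_{L^1}.
\]
By the semigroup property $v_A$ is nonincreasing, and $v_A\le\Per(A)$.

\begin{lemma}\label{lemgood}
Let $d\ge2$ and $I(f)=0$. For every $\eta>0$ there is $k\in\N$ with the following property. If $|m|=1$ and $|(S\triangle H_m)\cap B_k|\le1/k$, then every set $A$ of finite measure and finite perimeter obeys
\begin{equation}\label{eqgood}
\Bigl|\int\calK_{S,m}(A-y)\,dy\Bigr|\le\eta\Per(A)+k\bigl(v_A(1/k)-v_A(2)\bigr).
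\end{equation}
\end{lemma}

\begin{proof}
For $L\ge R$ let $\overline\calK_{S,m}(A):=\int\varphi_L(y)\calK_{S,m}(A-y)\,dy$ and $B:=B_{3L}$. This average depends only on $A\cap B$. By \eqref{eqFbound} and the relative isoperimetric inequality,
\begin{equation}\label{eqKbar}
|\overline\calK_{S,m}(A)|\le C\min\{1,\Per(A;B)^{d/(d-1)}\}.
\end{equation}

We first choose $L$. The function $t\mapsto\calK_{H_m,m}(H_{n,t})$ is bounded by $C$ and supported in $[-R,R]$. By Lemma \ref{lemhalf} it has integral zero. The function $t\mapsto\overline\calK_{H_m,m}(H_{n,t})$ is its convolution with the marginal of $\varphi_L$, which has Lipschitz constant $CL^{-2}$. Hence $|\overline\calK_{H_m,m}(H_{n,t})|\le CL^{-2}$, and this quantity vanishes for $|t|>2L$. For $|t|\le2L$ we have $\Per(H_{n,t};B)\ge|B|/(CL)$. We can thus fix $L$ such that
\begin{equation}\label{eqhalfsmall}
|\overline\calK_{H_m,m}(H)|\le\frac\eta{2|B|}\Per(H;B)\qquad\text{for all $m$ and all half-spaces }H .
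\end{equation}

Define
\[
\Delta_k(A):=\int G_1|\nabla u|\,dx-\Bigl|\int G_1\nabla u\,dx\Bigr|,\qquad u:=1_A*G_{1/k}.
\]
We claim that there is $k$ such that, for all $S$, $m$, $A$ as in the statement,
\begin{equation}\label{eqclaim}
|\overline\calK_{S,m}(A)|\le\frac\eta{|B|}\Per(A;B)+k\Delta_k(A).
\end{equation}
This implies \eqref{eqgood}. Indeed, we apply \eqref{eqclaim} to $A-y$ and integrate in $y$, observing that
\[
\int\Delta_k(A-y)\,dy=v_A(1/k)-v_A\bigl((1+k^{-2})^{1/2}\bigr)\le v_A(1/k)-v_A(2).
\]

Suppose that for every $k$ the claim fails for some $S_k$, $m_k$, $A_k$. By \eqref{eqKbar}, the numbers $\Per(A_k;B)$ are bounded above and bounded away from zero, and $\Delta_k(A_k)\le C/k$. Along a subsequence, $m_k\to m$, $S_k\to H_m$ locally in measure, and $1_{A_k}\to1_A$ in $L^1(B)$. By Lemma \ref{lemlocal} and dominated convergence,
\begin{equation}\label{eqcontra}
|\overline\calK_{H_m,m}(A)|\ge\frac\eta{|B|}\liminf_{k\to\infty}\Per(A_k;B).
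\end{equation}
The right-hand side is positive and at least $\eta|B|^{-1}\Per(A;B)$.

Let $u_k:=1_{A_k}*G_{1/k}$, so that $u_k\to1_A$ in $L^1_\loc(B)$. Choose unit vectors $n_k$ with $|\int G_1\nabla u_k\,dx|=n_k\cdot\int G_1\nabla u_k\,dx$. We may assume $n_k\to n$. Since $G_1$ is bounded below on $B$,
\[
\int_B(|\nabla u_k|-n_k\cdot\nabla u_k)\,dx\le C(L)\Delta_k(A_k)\to0 .
\]
In the limit, $(e-n)\cdot\nabla1_A\le0$ in $B$ in the sense of distributions for every unit vector $e$. This means that $\nabla1_A=n|\nabla1_A|$ in $B$. Thus $1_A$ is a nondecreasing function of $x\cdot n$ in $B$, and $A\cap B=H\cap B$ for a half-space $H$ (whose boundary may miss $B$). Then \eqref{eqcontra} contradicts \eqref{eqhalfsmall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
By \eqref{eqV2} and the isoperimetric inequality, $V_\eps[E]\le C(M)\kappa_\eps$ for all sets under consideration. Replacing $g$ by $\tilde g$ changes the trace by at most $\|g-\tilde g\|_{L^\infty}V_\eps[E]$. We may therefore assume that $f$ is a polynomial. Subtracting $I(f)t(1-t)$, we may also assume $I(f)=0$.

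Fix $\eta>0$ and let $k$ be as in Lemma \ref{lemgood}. Let $h(s)$ be the $\calH^{d-1}$ measure of the set of $\xi\in\partial^*\Sigma$ for which $S=(\Sigma-\xi)/s$ violates $|(S\triangle H_{m(\xi)})\cap B_k|\le1/k$. By De Giorgi's blow-up theorem, $h(s)\to0$ as $s\to0$. In \eqref{eqPsi} we use the bound on $\calG$ from Lemma \ref{lemlocal} at these points, and \eqref{eqgood} at all others. Since $v_{E/r}(t)=r^{1-d}v_E(rt)$, we obtain
\[
|\Psi(s)|\le C(\eta+h(s))\Per(E)+Ck\bigl(v_E(r/k)-v_E(2r)\bigr),\qquad r=\eps/s .
\]
The last term telescopes, because $v_E$ is monotone:
\[
\int_0^\infty\bigl(v_E(r/k)-v_E(2r)\bigr)\frac{dr}r\le\Per(E)\ln(2k).
\]
With \eqref{eqscales} we conclude that
\[
\frac{|\tr f(T_\eps(E))|}{\kappa_\eps}\le C\Per(E)\Bigl(\eta+\frac1{\ell_\eps}\int_\eps^1h(s)\frac{ds}s+\frac{1+k\ln(2k)}{\ell_\eps}\Bigr)+\frac{C|E|}{\ell_\eps}.
\]
Here $k$ and $h$ do not depend on $E$. We take the supremum over $E$, let $\eps\to0$, and then $\eta\to0$.
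\end{proof}

\section{Upper bound}\label{secupper}

No microstructure is needed for the upper bound. The passage to singular $f$ follows \cite{LSS}.

\begin{proposition}\label{propupper}
Under the assumptions of Theorem \ref{theo1}, every bounded open set $E$ with Lipschitz boundary obeys $\limsup_{\eps\to0}F_\eps[E]\le F_0[E]$. For every set $E$ of finite measure there are sets $E_\eps$ with $|E_\eps\triangle E|\to0$ and $\limsup_{\eps\to0}F_\eps[E_\eps]\le F_0[E]$.
\end{proposition}

\begin{proof}
Let $E$ be bounded and Lipschitz and let $\eta>0$. Choose $\chi\in C_c((0,1);[0,1])$ with $\chi=1$ on $[\delta,1-\delta]$, where $\delta$ is small, and set $g:=\chi f/(t(1-t))$.

If $\gamma<1$, then $f\le t(1-t)g+\eta(t(1-t))^{\gamma/2}$ for small $\delta$. Theorem \ref{theo3}, \eqref{eqV2} and Theorem \ref{theoSob} give
\[
\limsup_{\eps\to0}F_\eps[E]\le I(f)\calW[E]+C(E,\Sigma,\gamma)\,\eta .
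\]
If $\gamma=1$, then $f\le t(1-t)(g+c(1-\chi))$, with $c$ from \eqref{eqf}. Theorem \ref{theo3} and \eqref{eqV2} give the bound $(I(f)+2c\delta)\calW[E]$. This proves the first assertion.

For the second we may assume $\Per(E)<\infty$. There are bounded smooth open sets $E_j$ with $|E_j\triangle E|\to0$ and $\Per(E_j)\to\Per(E)$. By Reshetnyak's continuity theorem $\calW[E_j]\to\calW[E]$, and a diagonal argument concludes the proof.
\end{proof}

\section{Lower bound}\label{seclower}

We prove the lower bound in a form that is uniform in the region. This makes it unnecessary to confine the competitors in Theorem \ref{theo2} to a bounded set. For $g\in C([0,1])$ we write
\[
N_\eps^g[E]:=\frac1{\kappa_\eps}\tr\bigl((T-T^2)g(T)\bigr),\qquad T=T_\eps(E).
\]

\begin{proposition}\label{proplower}
Assume \eqref{eqSigma}. Let $g\in C([0,1])$ be nonnegative and let $M,\eta>0$. For all sufficiently small $\eps$ the following holds. For every set $E$ of finite measure with $V_\eps[E]\le M\kappa_\eps$ there is a set $E^*$ of finite perimeter such that $|E\triangle E^*|\le\eta$ and
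\[
N_\eps^g[E]\ge\calW[E^*]\int_0^1g\,dt-\eta .
\]
\end{proposition}

Theorem \ref{theo3} cannot be applied to $E$ itself, since there is no bound on its perimeter. This gap is closed by the following statement, which we prove at the end of the section.

\begin{proposition}\label{propremove}
Assume \eqref{eqSigma}. Let $g$ be a polynomial which is nonnegative on $[0,1]$, and let $M,\eta>0$. There is $M'>0$ such that for all sufficiently small $\eps$ the following holds. For every set $E$ of finite measure with $V_\eps[E]\le M\kappa_\eps$ there is a set $E'$ such that
\[
\Per(E')\le M',\qquad|E\triangle E'|\le\eta,\qquad N_\eps^g[E]\ge N_\eps^g[E']-\eta .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proplower}]
There is a polynomial $\tilde g$ with $g\le\tilde g\le g+\eta/M$ on $[0,1]$, and then $N_\eps^g[E]\ge N_\eps^{\tilde g}[E]-\eta$. Since $\eta$ is arbitrary, we may assume that $g$ is a polynomial. Let $E'$ be as in Proposition \ref{propremove}. By Theorem \ref{theo3}, for small $\eps$,
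\begin{equation}\label{eqlow1}
N_\eps^g[E]\ge\frac{V_\eps[E']}{\kappa_\eps}\int_0^1g\,dt-2\eta .
\end{equation}

Fix $\eta'\in(0,1/4)$ and $\delta>0$, and let $u:=1_{E'}*\varphi_\delta$. Then
\[
\int\psi(\nabla u)\,dx=\int_{\partial^*\Sigma}\|m\cdot\nabla u\|_{L^1}\,d\calH^{d-1}\le CM' .
\]
We use \eqref{eqV3} with $\eta'$ in place of $\eta$, restrict the inner integral to $t<1$, and insert \eqref{eqTaylor}. This gives
\[
\frac{V_\eps[E']}{\kappa_\eps}\ge(1-\eta')\Bigl(1-\frac{\ln(1/\tau)}{\ell_\eps}\Bigr)\int\psi(\nabla u)\,dx-\frac{C|E'|}{\delta^2\ell_\eps}.
\]
By the coarea formula there is $t\in(\eta',1-\eta')$ such that $E^*:=\{u>t\}$ obeys
\[
\calW[E^*]\le\frac1{1-2\eta'}\int\psi(\nabla u)\,dx,\qquad
|E^*\triangle E'|\le\frac{\|u-1_{E'}\|_{L^1}}{\eta'}\le\frac{\delta M'}{\eta'} .
\]
The measure of $E'$ is bounded in terms of $M'$. We choose first $\eta'$, then $\delta$, and finally $\eps$ small, all independently of $E$. Then $\calW[E^*]\le V_\eps[E']/\kappa_\eps+\eta$ and $|E^*\triangle E'|\le\eta$. Together with \eqref{eqlow1} this proves the assertion, up to renaming $\eta$.
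\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1}]
In view of Proposition \ref{propcpt} and Proposition \ref{propupper}, only the lower bound remains. Let $\eps_i\to0$ and $E_i\to E$ locally in measure. We may assume that $F_{\eps_i}[E_i]$ is bounded, so that $V_{\eps_i}[E_i]\le M\kappa_{\eps_i}$ for some $M$.

Let $g\ge0$ be continuous with $t(1-t)g\le f$. Applying Proposition \ref{proplower} with $\eta=\eta_i\to0$ sufficiently slowly, we obtain sets $E_i^*$ such that
\begin{equation}\label{eqlowseq}
|E_i\triangle E_i^*|\to0,\qquad F_{\eps_i}[E_i]\ge N_{\eps_i}^g[E_i]\ge\calW[E_i^*]\int_0^1g\,dt-o(1).
\end{equation}
By lower semicontinuity of $\calW$, we get $\liminf_iF_{\eps_i}[E_i]\ge\calW[E]\int_0^1g\,dt$. The supremum of $\int_0^1g\,dt$ over all admissible $g$ is $I(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
The interior of $Z_1$ is bounded and Lipschitz. By Proposition \ref{propupper}, the upper limit of the infima in \eqref{eqinf} is at most $I(f)w$.

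Conversely, let $\eps_i\to0$ and $|E_i|=1$, with $F_{\eps_i}[E_i]$ bounded. Passing to a subsequence we may assume $\mathcal A(E_i)\to\mathcal A_0$. The sets in \eqref{eqlowseq} satisfy $|E_i^*|\to1$ and $\mathcal A(E_i^*)\to\mathcal A_0$. Theorem \ref{theoFMP} gives, for every continuous $g\ge0$,
\begin{equation}\label{eqNlow}
\liminf_{i\to\infty}N_{\eps_i}^g[E_i]\ge w(1+c_d\mathcal A_0^2)\int_0^1g\,dt .
\end{equation}
As before, it follows that $\liminf_iF_{\eps_i}[E_i]\ge I(f)w(1+c_d\mathcal A_0^2)$. This proves \eqref{eqinf}, and it shows that $\mathcal A_0=0$ if $F_{\eps_i}[E_i]\to I(f)w$.

In the latter case consider the measures $\nu_i:=\kappa_{\eps_i}^{-1}\sum_j\lambda_j(1-\lambda_j)\delta_{\lambda_j}$ on $[0,1]$. They have bounded mass. By \eqref{eqNlow}, any weak limit $\nu$ obeys $\nu\ge w\,dt$. On the other hand,
\[
\int_{(0,1)}\frac{f(t)}{t(1-t)}\,d\nu\le\lim_{i\to\infty}F_{\eps_i}[E_i]=w\int_0^1\frac{f(t)}{t(1-t)}\,dt .
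\]
Since $f>0$ on $(0,1)$, we conclude that $\nu=w\,dt$ on $(0,1)$, which gives \eqref{eqcount}.
\end{proof}

It remains to compare $E$ with its approximation $E'$. The two sets differ only on scales below $r$, and this difference is not seen by momenta within distance $\eps/r$ of the Fermi surface. For $E$ we discard all other momenta by positivity. For $E'$ their contribution is small, by the last estimate in \eqref{eqBV}.

\begin{proof}[Proof of Proposition \ref{propremove}]
Fix an integer $J\ge1$, to be chosen at the end. Let $r$ and $E'$ be given by Lemma \ref{lemBV}, and let $M':=C2^JM$ be the bound in \eqref{eqBV}. For small $\eps$ we have $|E\triangle E'|\le M'\eps^{1/2}\le\eta$ and $\ln(r/\eps)\ge1$. We write $P,T,Y$ and $P',T',Y'$ for the operators associated with $E$ and $E'$, and set $s:=\eps/r<1$.

\smallskip
\emph{Step 1: A cutoff near the Fermi surface.}
By \eqref{eqV2} there is $\sigma\in(0,\Per(\Sigma))$, depending only on $M$ and $J$, such that $\sigma V_\eps[E']\le M\kappa_\eps/J$. By De Giorgi's structure theorem there is a finite union $\Sigma_0$ of compact subsets of $C^1$ hypersurfaces such that $\Per(\Sigma;\R^d\setminus\Sigma_0)\le\sigma$. In this proof $C_*$ denotes constants that may depend on $M$, $J$, $\Sigma_0$ and $g$, but not on $\eps$ or $E$. We define
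\[
\chi(\xi):=\min\Bigl\{1,\Bigl(2-\frac{\dist(\xi,\Sigma_0)}s\Bigr)_+\Bigr\},\qquad\Pi:=\chi(\eps D).
\]
The function $\chi$ is $1/s$-Lipschitz and its support has measure at most $C_*s$. Therefore
\[
\|\chi\|_{L^2}^2\le C_*s,\qquad\|\chi-\chi(\cdot-\eps q)\|_{L^2}^2\le C_*s\min\{r|q|,1\}^2 .
\]
Using \eqref{eqBV}, \eqref{eqHS}, \eqref{eqomegabar} and $rs=\eps$, we obtain
\begin{align*}
\|(P-P')\Pi\|_\HS^2&=\eps^{-d}|E\triangle E'|\,\|\chi\|_{L^2}^2\le C_*\eps^{1-d},\\
\|[P',\Pi]\|_\HS^2&\le C_*\eps^{-d}sr\Per(E')\le C_*\eps^{1-d}.
\end{align*}

\smallskip
\emph{Step 2: Comparison after the cutoff.}
By Step 1, both $P\Pi$ and $P'\Pi$ differ from $\Pi P'$ by at most $C_*\eps^{(1-d)/2}$ in the Hilbert--Schmidt norm. Further, $Q\Pi=\Pi Q$. Let $X$ be a product of factors $P$ and $Q$, and let $X'$ be the same product with $P'$ in place of $P$. Moving $\Pi$ to the left one factor at a time, we see that both $X\Pi$ and $X'\Pi$ differ from $\Pi X'$ by at most $C_*\eps^{(1-d)/2}$ times the number of factors. Since $Y$ and $g(T)Y$ are polynomials in $P$ and $Q$,
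\begin{equation}\label{eqcompare}
\|Y\Pi-Y'\Pi\|_\HS^2+\|g(T)Y\Pi-g(T')Y'\Pi\|_\HS^2\le C_*\eps^{1-d}.
\end{equation}
We have $g(T)\ge0$, $\|\Pi\|\le1$ and $\|Y\|_\HS^2\le M\kappa_\eps$. Hence
\begin{equation}\label{eqpositive}
\begin{split}
\kappa_\eps N_\eps^g[E]=\|g(T)^{1/2}Y\|_\HS^2&\ge\langle Y\Pi,g(T)Y\Pi\rangle_\HS\\
&\ge\langle Y'\Pi,g(T')Y'\Pi\rangle_\HS-C_*\ell_\eps^{-1/2}\kappa_\eps .
\end{split}
\end{equation}

\smallskip
\emph{Step 3: Removal of the cutoff.}
Since $Y'=P'[P',Q]$, we have $\|Y'(1-\Pi)\|_\HS\le\|(1-\Pi)[P',Q]\|_\HS$. We estimate the latter norm by \eqref{eqHS}. If $|z|<s$ and $\chi(\xi)<1$, the segment from $\xi-z$ to $\xi$ does not meet $\Sigma_0$. Therefore, by \eqref{eqomegaSigma},
\[
\int(1-\chi(\xi))^2|1_\Sigma(\xi)-1_\Sigma(\xi-z)|\,d\xi\le\sigma|z|\le C\sigma\,\omega_\Sigma(z)\qquad\text{for }|z|<s .
\]
For $|z|\ge s$ we bound the same integral by $\omega_\Sigma(z)\le C\min\{|z|,1\}$. We also observe that for $|q|\ge1/r$
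\[
\min\{\eps|q|,1\}\le\eps\int_\eps^r\min\{t|q|,1\}^2\frac{dt}{t^2}+\frac\eps r\min\{r|q|,1\}^2 .
\]
With \eqref{eqV}, \eqref{eqomegabar}, the choice of $\sigma$ and \eqref{eqBV}, this gives
\[
\|Y'(1-\Pi)\|_\HS^2\le C\sigma V_\eps[E']+C\eps^{1-d}\Per(E')\Bigl(1+\ln\frac r\eps\Bigr)\le\frac{CM}J\kappa_\eps ,
\]
where $C$ depends neither on $J$ nor on $\Sigma_0$. By \eqref{eqcompare}, $\|Y'\Pi\|_\HS^2\le2M\kappa_\eps$ for small $\eps$. Consequently
\[
\bigl|\langle Y'\Pi,g(T')Y'\Pi\rangle_\HS-\langle Y',g(T')Y'\rangle_\HS\bigr|\le\frac{CM\|g\|_{L^\infty(0,1)}}{J^{1/2}}\,\kappa_\eps .
\]
The second scalar product equals $\kappa_\eps N_\eps^g[E']$. Combining this with \eqref{eqpositive}, we arrive at
\[
N_\eps^g[E]\ge N_\eps^g[E']-CM\|g\|_{L^\infty(0,1)}J^{-1/2}-C_*\ell_\eps^{-1/2}.
\]
Choosing first $J$ large and then $\eps$ small completes the proof.
\end{proof}

\begin{thebibliography}{99}

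\bibitem{ABS} G. Alberti, G. Bouchitt\'e and P. Seppecher. Phase transition with the line-tension effect. \emph{Arch. Ration. Mech. Anal.} 144 (1998), 1--46.

\bibitem{AGS} A. F. Astaneh, G. Gibbons and S. N. Solodukhin. What surface maximizes entanglement entropy? \emph{Phys. Rev. D} 90 (2014), 085021.

\bibitem{Az} A. Azimifard. Plunge bounds for Fourier concentration operators: geometry, smoothing, and wave packets. arXiv:2610.09406.

\bibitem{BCLM} P. Bueno, H. Casini, O. Lasso Andino and J. Moreno. Disks globally maximize the entanglement entropy in $2+1$ dimensions. \emph{J. High Energy Phys.} 10 (2021), 179.

\bibitem{CGM11} S. Conti, A. Garroni and S. M\"uller. Singular kernels, multiscale decomposition of microstructure, and dislocation models. \emph{Arch. Ration. Mech. Anal.} 199 (2011), 779--819.

\bibitem{CGM20} S. Conti, A. Garroni and S. M\"uller. Derivation of strain-gradient plasticity from a generalized Peierls--Nabarro model. arXiv:2009.03072.

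\bibitem{DL} A. Deleporte and G. Lambert. Widom's conjecture: variance asymptotics and entropy bounds for counting statistics of free fermions. arXiv:2405.07796.

\bibitem{FMP} A. Figalli, F. Maggi and A. Pratelli. A mass transportation approach to quantitative isoperimetric inequalities. \emph{Invent. Math.} 182 (2010), 167--211.

\bibitem{Gioev} D. Gioev. Szeg\H{o} limit theorem for operators with discontinuous symbols and applications to entanglement entropy. \emph{Int. Math. Res. Not.} (2006), Art. ID 95181.

\bibitem{GK} D. Gioev and I. Klich. Entanglement entropy of fermions in any dimension and the Widom conjecture. \emph{Phys. Rev. Lett.} 96 (2006), 100503.

\bibitem{KL} A. Kulikov and M. Dam Larsen. Sharp estimates for eigenvalues of localization operators with applications to area laws. arXiv:2603.23832.

\bibitem{LW} H. J. Landau and H. Widom. Eigenvalue distribution of time and frequency limiting. \emph{J. Math. Anal. Appl.} 77 (1980), 469--481.

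\bibitem{LSS} H. Leschke, A. V. Sobolev and W. Spitzer. Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof. \emph{Phys. Rev. Lett.} 112 (2014), 160403.

\bibitem{MZ} P. Ma and D. Zheng. Widom asymptotics for spatial compressions of Schr\"odinger spectral projections. arXiv:2610.29076.

\bibitem{Maggi} F. Maggi. \emph{Sets of finite perimeter and geometric variational problems}. Cambridge University Press, 2012.

\bibitem{SV} O. Savin and E. Valdinoci. $\Gamma$-convergence for nonlocal phase transitions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 479--500.

\bibitem{So13} A. V. Sobolev. Pseudo-differential operators with discontinuous symbols: Widom's conjecture. \emph{Mem. Amer. Math. Soc.} 222 (2013), no.~1043.

\bibitem{So14} A. V. Sobolev. On the Schatten--von Neumann properties of some pseudo-differential operators. \emph{J. Funct. Anal.} 266 (2014), 5886--5911.

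\bibitem{Widom} H. Widom. On a class of integral operators with discontinuous symbol. In \emph{Toeplitz centennial}, Oper. Theory Adv. Appl. 4, Birkh\"auser, 1982, 477--500.

\bibitem{Wolf} M. M. Wolf. Violation of the entropic area law for fermions. \emph{Phys. Rev. Lett.} 96 (2006), 010404.

\end{thebibliography}
\end{document}
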